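\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cms}{\overline{\sM}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\dlog}{d\log}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[Double ramification cycles on compactified Jacobians]{Double Ramification Cycles from Arbitrary Nonsingular Compactifications of the Universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

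\begin{abstract}
The class $P_{g,T}$ on $\cms_{g,T}$ defined by stable maps to rubber is known to be the intersection of an Abel--Jacobi section with the zero section, provided the intersection is taken in a compactification containing the semiabelian Jacobian. We prove the same equality on every nonsingular relatively minimal or log minimal model of the universal Jacobian. This includes every fine compactified Jacobian, with no restriction on the stability condition. For an arbitrary nonsingular compactification we show that the corresponding intersection, defined by specializing general translates of the sections, differs from $P_{g,T}$ by a fixed combination of double ramification cycles of lower genus. In particular it is polynomial in the ramification data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $a=(a_1,\dots,a_T)$ be integers with sum zero. The locus of smooth pointed curves on which $\sum a_ip_i$ is principal can be described by maps to $\mathbb P^1$, or as the place where a section $\sigma_a$ of the universal Jacobian $J\to\sM_{g,T}$ meets the zero section. The first description leads to the double ramification cycle $P_{g,T}(a)\in\CH^g(\cms_{g,T})$, the pushforward of the virtual class of stable maps to rubber. The second leads to a class $Q_{g,T}(a)$ on the moduli space of curves of compact type. Cavalieri, Marcus and Wise proved that the two agree on curves with rational tails \cite[Theorem~1.2]{CMW}.

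In \cite[Section~1.4]{CMW} they proposed extending $Q_{g,T}$ by compactifying $J$, resolving $\sigma_a$, pulling back the zero section and pushing forward to $\cms_{g,T}$. They asked how the different extensions are related. This paper answers that question for nonsingular compactifications of $J$.

One extension is well understood, through the work of Holmes \cite{Hol}, Marcus and Wise \cite{MaW}, and Holmes, Kass and Pagani \cite{HKP}. Let $G\to\cms_{g,T}$ be the semiabelian Jacobian, which parameterizes line bundles of multidegree zero, and let $e$ be its identity section.

\begin{thm}[{\cite[Theorem~1.3]{Hol}, \cite[Section~3]{HKP}}]\label{thm:known}
If $\overline\sigma_a$ is the closure in $G$ of the image of $\sigma_a$, then $P_{g,T}(a)=e^*[\overline\sigma_a]$.
\end{thm}

This settles the case of compactifications containing $G$. Among the compactified Jacobians $\Jb(\phi)$ of Kass and Pagani \cite{KP}, these are the ones for which the stability condition $\phi$ is \emph{small}. By translation the theorem also applies when $\sO(\sum a_ip_i)$ is $\phi$-stable on every curve. Smallness is again the hypothesis in the formula of \cite{HMPPS} for the logarithmic double ramification cycle. For a general $\phi$ neither section extends over $\cms_{g,T}$. Their closures have fibers of positive dimension, and can meet at sheaves that are not locally free.

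\subsection{Statement of Theorems}

We work over $\C$, with rational Chow groups. Fix $g,T\geq1$ and write $\sM\subset\cms$ for $\sM_{g,T}\subset\cms_{g,T}$, with boundary $\Delta$. We allow canonical twists. Thus $a$ and $b$ will denote vectors in $\Z^T$ whose sums are divisible by $2g-2+T$, and $\sigma_a$ is the section of $J$ given by
\[
L_a=\omega_{\log}^{-\kappa}\Bigl(\sum a_ip_i\Bigr),\qquad \sum a_i=\kappa(2g-2+T).
\]
For $\kappa\ne0$ the formula of Theorem~\ref{thm:known} defines the usual twisted cycle $P_{g,T}(a)$. The same formula gives the standard values $P_{g,T}(0)=(-1)^g\lambda_g$ and $P_{0,T}(a)=1$.

A \emph{nonsingular compactification} of $J$ is a smooth irreducible Deligne--Mumford stack $X$, with a proper morphism $\pi:X\to\cms$ and an isomorphism $\pi^{-1}(\sM)\cong J$ over $\sM$. Let $D=X\smallsetminus J$ be its reduced boundary divisor, let $\Sigma_a\subset X$ be the closure of the image of $\sigma_a$, and put $Z=\Sigma_0$. By the projection formula, the extension proposed in \cite{CMW} is
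\[
Q^X_{g,T}(a)=\pi_*\bigl([\Sigma_a]\cdot[Z]\bigr).
\]
We call $X$ \emph{minimal} if $\pi$ is representable and at least one of $K_X$ and $K_X+D$ is nef on the fibers of $\pi$.

\begin{thm}\label{thm:minimal}
Let $X$ be a minimal nonsingular compactification of $J$. For all $a$ and $b$,
\[
\pi_*\bigl([\Sigma_a]\cdot[\Sigma_b]\bigr)=P_{g,T}(a-b)\in\CH^g(\cms_{g,T}).
\]
In particular $Q^X_{g,T}=P_{g,T}$.
\end{thm}

On a fine compactified universal Jacobian, $K_X$ is pulled back from $\cms$. The same is true of $K_X+D$ on a nonsingular toroidal compactification, by which we mean a smooth logarithmic modification of the logarithmic Jacobian \cite{MoW} that is representable over $\cms$. We obtain:

\begin{cor}\label{cor:fine}
The equality $Q^X_{g,T}=P_{g,T}$ holds for $X=\Jb(\phi)$ with $\phi$ any nondegenerate stability condition of degree zero. It also holds for every nonsingular toroidal compactification.
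\end{cor}

For an arbitrary $X$, the closure of a single section can behave differently from those of its translates. We therefore use the class $S_a\in\CH^g(X)$ obtained by translating $\sigma_a$ by a variable element of $G$, taking the closure, and specializing that element to the identity (Definition~\ref{def:S}). We call $X$ \emph{equivariant} if translation on $J$ extends to an action of $G$ on $X$. In that case $S_a=[\Sigma_a]$.

Let $\sM^{\irr}\subset\cms$ be the open substack of irreducible curves. For $0\le k\le g$ let
\[
\xi_k:\cms_{g-k,T+2k}\to\cms_{g,T}
\]
be the map gluing $q_i=p_{T+i}$ to $q_i'=p_{T+k+i}$ for $i=1,\dots,k$.

\begin{thm}\label{thm:general}
Let $X$ be any nonsingular compactification of $J$. There are rational numbers $m_{k,w}$, depending only on $X$ and almost all zero, such that for all $a$ and $b$,
\[
\pi_*(S_a\cdot S_b)=P_{g,T}(a-b)+\sum_{k=1}^g\sum_{w\in\Z^k}m_{k,w}\,\xi_{k*}P_{g-k,T+2k}(a-b,w,-w).
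\]
All the $m_{k,w}$ can be taken to be zero if, over $\sM^{\irr}$, the identity of $J$ extends either
\begin{enumerate}
\item[(i)] to a morphism from $X$ to a minimal nonsingular compactification, or
\item[(ii)] to an open immersion of $G$ in $X$.
\end{enumerate}
If $\pi$ is representable, the $m_{1,w}$ can be taken to be zero.
\end{thm}

Conditions (i) and (ii) say nothing about reducible curves, and every compactification is dominated by one satisfying (i). They also cover the singular spaces $\Jb(\phi)$ with $\phi$ degenerate, in the following sense: any equivariant resolution that is an isomorphism over $\sM^{\irr}$ has $Q^X_{g,T}=P_{g,T}$.

\subsection{Comparison of the classes}

We translate the two sections independently and intersect them over $G\times_{\cms}G$. The Poincar\'e bundle shows that two translates can meet only when the line bundles defining them are isomorphic away from the nodes. Over curves with $s$ components this condition has codimension at least $g+s-1$, so reducible curves do not contribute. Over irreducible curves each possible component comes from an Abel--Jacobi section of the normalization, and Theorem~\ref{thm:known} identifies its contribution. Thus Theorem~\ref{thm:known} is an input, which we do not reprove.

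This use of the Poincar\'e bundle is adapted from Arinkin \cite{Ari} and Melo, Rapagnetta and Viviani \cite{MRV}. The dimension count is the one familiar from support theorems for compactified Jacobians \cite{Ngo,MSV}.

To remove the boundary terms for minimal $X$, we show that distinct translates of $Z$ are disjoint over irreducible curves. The reason is a parity obstruction, which comes from the monodromy exchanging the two branches of a node.

\subsection{Polynomial classes}

Pixton \cite{Pix} and Spelier \cite{Spe} proved that $P_{g,T}$ is a polynomial in $a$, starting from Pixton's formula \cite{JPPZ,BHPSS}. Its degree is at most $2g$; see \cite[Section~1.3]{BMP}. The terms indexed by $k$ in Theorem~\ref{thm:general} therefore have degree at most $2g-2k$ in $a-b$.

\begin{cor}
For every nonsingular compactification, $\pi_*(S_a\cdot S_b)$ is a tautological class, and is a polynomial in $a-b$ of degree at most $2g$. Its part of degree $2g$ is independent of $X$. The same holds for $Q^X_{g,T}(a)$ whenever $X$ is equivariant.
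\end{cor}

The closest earlier statement of independence from $\phi$ that we know is due to Bae, Molcho and Pixton \cite[Theorem~1.1]{BMP}. It concerns pushforwards from $\Jb(\phi)$ of certain monomials in divisors, which they express through the leading coefficients of Pixton's formula. Sums over the maps $\xi_k$ also appear in their work, where they relate that formula to its leading part.

\subsection{On the problem of weakening the hypotheses}

Both parts of the definition of minimality are needed. In Section~\ref{sec:examples} we give a representable $X$ for which $Q^X_{g,T}$ is not polynomial. We also give an equivariant orbifold $X$, with $K_X+D$ trivial on fibers, for which the boundary term in Theorem~\ref{thm:general} is nonzero.

Nor does Theorem~\ref{thm:minimal} extend to three sections. On $\Jb(\phi)$ the class $\pi_*([Z][\Sigma_a][\Sigma_b])$ equals $P_{g,T}(a)P_{g,T}(b)$ if $\sO$ is $\phi$-stable, and $P_{g,T}(a)P_{g,T}(b-a)$ if $L_a$ is $\phi$-stable. These products differ in general \cite{HPS}.

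We do not determine which systems of coefficients $m_{k,w}$ occur. In particular we leave open whether those with $k\geq2$ are ever needed for a representable $X$.

\section{Extensions of $Q_{g,T}$}

All products of stacks are taken over $\cms$, and $d=\dim\cms$. A subscript $C$ denotes the fiber over a stable curve $C$. Since $G\to\cms$ is smooth with connected fibers, $G\times X$ is smooth and irreducible.

\begin{defn}\label{def:S}
Let $\Gamma_a\subset G\times X$ be the closure of the locus of pairs $(N,N\otimes L_a)$ in $J\times J$. We set
\[
S_a=(e\times\mathrm{id})^*[\Gamma_a]\in\CH^g(X).
\]
For $N\in G_C$ we write $\Gamma_a(N)\subset X_C$ for the fiber of $\Gamma_a$ over $N$.
\end{defn}

\begin{lem}\label{lem:equiv}
If $X$ is equivariant, then $S_a=[\Sigma_a]$ and $\Gamma_a(N)=N\cdot(\Sigma_a)_C$.
\end{lem}

\begin{proof}
The automorphism $(N,x)\mapsto(N,N\cdot x)$ of $G\times X$ carries the integral substack $G\times\Sigma_a$ onto $\Gamma_a$, because it does so over $\sM$. It restricts to the identity along $e\times\mathrm{id}$. Hence $S_a=(e\times\mathrm{id})^*[G\times\Sigma_a]=[\Sigma_a]$.
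\end{proof}

On the smooth stack $G\times G\times X$, of dimension $d+3g$, pull back $\Gamma_a$ using the first copy of $G$ and $\Gamma_b$ using the second. The image of their intersection under the proper projection to $G\times G$ is the closed substack
\[
W_{a,b}=\{(N_1,N_2):\Gamma_a(N_1)\cap\Gamma_b(N_2)\neq\emptyset\}.
\]
Pushing forward the refined intersection product \cite{Ful,Vis} gives a class
\[
I_{a,b}\in\CH_{d+g}(W_{a,b}).
\]
Gysin pullback along the regular embedding $(e,e):\cms\to G\times G$ commutes with proper pushforward, and pullback between smooth stacks respects products. Therefore
\begin{equation}\label{eq:restrict}
(e,e)^*I_{a,b}=\pi_*(S_a\cdot S_b).
\end{equation}

\section{Comparison of the classes}

In this section we compute $I_{a,b}$ as a cycle and prove both theorems. The facts needed about minimal compactifications are stated in Proposition~\ref{prop:min}, whose proof is postponed to Section~\ref{sec:minimal}.

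\subsection{Boundary cycles}

Let $G_k$ be the semiabelian Jacobian over $\cms_{g-k,T+2k}$, and let $\nu$ denote the normalization at the $k$ glued nodes. We have morphisms
\[
G\times G\xleftarrow{\ \tilde\xi_k\ }\xi_k^*(G\times G)\xrightarrow{\ \delta_k\ }G_k,
\qquad \delta_k(N_1,N_2)=\nu^*(N_2\otimes N_1^{-1}).
\]
The first is finite. The second is smooth and surjective, with connected fibers of dimension $g+k$. For $w\in\Z^k$ define the cycle
\[
V_{k,w}(a)=\tilde\xi_{k*}\,\delta_k^*\,[\overline\sigma_{(a,w,-w)}].
\]
It is a positive multiple of an integral substack of dimension $(d-k)+(g+k)=d+g$. Its generic point lies over the stratum $\sM^{(k)}$ of irreducible curves with exactly $k$ nodes. For $k=0$ we write $V_0(a)$. Since $\delta_k$ takes $(e,e)$ to the identity of $G_k$, Theorem~\ref{thm:known} gives
\begin{equation}\label{eq:V}
(e,e)^*V_{k,w}(a)=\xi_{k*}P_{g-k,T+2k}(a,w,-w).
\end{equation}

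\subsection{The support of the intersection}

We write $\langle-,-\rangle$ for the Deligne pairing of line bundles on a family of nodal curves \cite[Section~XIII.5]{ACG}. It is bimultiplicative, commutes with base change, and satisfies $\langle N,\sO(p)\rangle=p^*N$ for a section $p$ through the smooth locus. On line bundles of total degree zero it is unchanged when either argument is twisted by a line bundle from the base. Pairing with a universal line bundle, any $N$ of total degree zero on $C$ therefore gives a line bundle $\langle N,-\rangle$ on $G_C$.

\begin{lem}\label{lem:support}
Let $(N_1,N_2)$ be a point of $W_{a,b}$ over $C$, and let $\nu:\widetilde C\to C$ be the normalization. Put $N=N_2\otimes N_1^{-1}\otimes L_{b-a}$. Then $\nu^*N$ is the line bundle of a divisor supported on the preimages of the nodes. If $C$ is irreducible, with nodes obtained by gluing $q_i$ to $q_i'$, then
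\[
\nu^*N\cong\sO\Bigl(\sum w_i(q_i-q_i')\Bigr)
\]
for some integers $w_i$.
\end{lem}

\begin{proof}
Since $X\times G$ is smooth, the line bundle $\langle-,-\rangle$ on $J\times J$ extends to a line bundle $\mathcal P$ on $X\times G$. Let $Y\to\Gamma_a$ be a resolution of singularities, and let $\mathcal N$ be a line bundle on the curve over $Y$ representing $Y\to G$. On $Y\times G$, the pullback of $\mathcal P$ and the line bundle $\langle\mathcal N\otimes L_a,-\rangle$ agree over $\sM$. They therefore differ by a divisor lying over $\Delta$. As $Y\times G\to Y$ is smooth with connected fibers, this divisor is pulled back from $Y$. The two line bundles thus agree on every fiber over $Y$, which means that
\[
\mathcal P|_{\{x\}\times G_C}\cong\langle N_1\otimes L_a,-\rangle\qquad\text{for all }x\in\Gamma_a(N_1).
\]
The same holds for $b$ and $N_2$. Taking $x$ in $\Gamma_a(N_1)\cap\Gamma_b(N_2)$, we find that $\langle N,-\rangle$ is trivial on $G_C$.

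Fix a point $p_0$ on a connected component of the smooth locus of $C$. The pullback of $\langle N,-\rangle$ to that component under $p\mapsto\sO(p-p_0)$ is isomorphic to $N$. So $N$ is trivial on the smooth locus, which is the first assertion.

Now let $C$ be irreducible and let $A=\Pic^0(\widetilde C)$. The bundle $\langle N,-\rangle$ is the pullback of $\langle\nu^*N,-\rangle$ under $G_C\to A$. A line bundle on $C$ is a line bundle on $\widetilde C$ together with identifications of its fibers at $q_i$ and $q_i'$. Hence $G_C$ is the fiber product over $A$ of the $\mathbb G_m$-torsors of the line bundles $\langle\sO(q_i-q_i'),-\rangle$, and these bundles generate the kernel of $\Pic A\to\Pic G_C$. Finally, $N'\mapsto\langle N',-\rangle$ is an injection of $A$ in $\Pic A$, since pullback by an Abel map recovers $N'$. The second assertion follows.
\end{proof}

\begin{prop}\label{prop:dim}
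We have $\dim W_{a,b}\le d+g$. Every component of dimension $d+g$ is the support of some $V_{k,w}(a-b)$ with $0\le k\le g$.
\end{prop}

\begin{proof}
Consider a stratum of $\cms$ whose curves have $s$ components and $n$ nodes. It has dimension $d-n$. For $C$ in this stratum, the map
\[
G_C\times G_C\to\Pic^0(\widetilde C),\qquad (N_1,N_2)\mapsto\nu^*(N_2\otimes N_1^{-1})
\]
has fibers of dimension $g+(n-s+1)$. The image of $(W_{a,b})_C$ is constructible, and it is countable by Lemma~\ref{lem:support}, so it is finite. The part of $W_{a,b}$ over the stratum therefore has dimension at most $d+g+1-s$.

It follows that a component of dimension $d+g$ has its generic point over some $\sM^{(k)}$. Over $\sM^{(k)}$, Lemma~\ref{lem:support} says that $\nu^*(N_2\otimes N_1^{-1})\cong L_{(a-b,w,-w)}$ for some $w$. So a dense open subset of the component is covered by the supports of the countably many cycles $V_{k,w}(a-b)$. Since $\C$ is uncountable, the component lies in one of them, and they have the same dimension.
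\end{proof}

\subsection{Proof of the comparison}

\begin{prop}\label{prop:min}
Let $X$ be a nonsingular compactification with $\pi$ representable.
\begin{enumerate}
\item[(a)] The birational map $G\dashrightarrow X$ is an open immersion away from a closed substack of codimension at least two in $G$.
\item[(b)] If $X$ is minimal, then it is equivariant.
\item[(c)] If $X$ is minimal, $C$ is irreducible and $N\in G_C$ is nontrivial, then $N\cdot Z_C$ and $Z_C$ are disjoint.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:dim}, the group $\CH_{d+g}(W_{a,b})$ has the components of dimension $d+g$ as a basis. Thus $I_{a,b}$ is a well-defined cycle on $G\times G$, and all its components meet the preimage of $\sM^{\irr}$. Over $\sM$, the cycle $I_{0,0}$ is the image of the transverse intersection of two diagonals in $J\times J\times J$, so it is the diagonal with multiplicity one. We can therefore choose numbers $m_{k,w}$, almost all zero, with
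\begin{equation}\label{eq:I0}
I_{0,0}=V_0(0)+\sum_{k\geq1}\sum_w m_{k,w}V_{k,w}(0).
\end{equation}

Over $\sM^{\irr}$, both $L_a$ and $L_b$ are sections of $G$. There we have the automorphism
\[
(N_1,N_2)\mapsto(N_1\otimes L_a,\,N_2\otimes L_b)
\]
of $G\times G$. Extended by the identity of $X$, it pulls the two copies of $\Gamma_0$ back to $\Gamma_a$ and $\Gamma_b$, so it pulls $I_{0,0}$ back to $I_{a,b}$. It also pulls $V_{k,w}(0)$ back to $V_{k,w}(a-b)$. Hence
\[
I_{a,b}=V_0(a-b)+\sum_{k\geq1}\sum_w m_{k,w}V_{k,w}(a-b)
\]
over $\sM^{\irr}$. Neither side has a component lying over the reducible curves, so this equality of cycles holds everywhere. Applying $(e,e)^*$ and using \eqref{eq:restrict} and \eqref{eq:V} gives the formula.

For the vanishing statements, fix $k\geq1$ and consider the following condition.
\begin{itemize}
\item[$(*)_k$] There is a dense open substack $U\subset G|_{\sM^{(k)}}$ such that $\Gamma_0(N_1)$ and $\Gamma_0(N_2)$ are disjoint for all $C$ and all distinct $N_1,N_2\in U_C$.
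\end{itemize}
Over $\sM^{(k)}$, the support of $V_{k,w}(0)$ is invariant under simultaneous translation of both factors, so each projection maps it onto $G|_{\sM^{(k)}}$. It is not contained in the diagonal, which has dimension $d-k+g$ there. Its general point is therefore a pair of distinct points of $U$. If $(*)_k$ holds, this point is not in $W_{0,0}$, and we may omit all terms with this value of $k$ from \eqref{eq:I0}.

Over any open set where $G\dashrightarrow X$ is an open immersion, $\Gamma_0$ is its graph. This proves $(*)_k$ for all $k$ in case (ii). By Proposition~\ref{prop:min}(a), it also proves $(*)_1$ when $\pi$ is representable.

If $X$ is minimal, then $\Gamma_0(N)=N\cdot Z_C$ by Proposition~\ref{prop:min}(b) and Lemma~\ref{lem:equiv}. Proposition~\ref{prop:min}(c) then gives $(*)_k$ for all $k$. Finally, a morphism $X\to X'$ as in (i) maps each $\Gamma_0(N)$ into the corresponding subset of $X'$, so $X$ inherits $(*)_k$ from $X'$.
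\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
By Proposition~\ref{prop:min}(b) and Lemma~\ref{lem:equiv}, we have $S_a=[\Sigma_a]$ and $S_b=[\Sigma_b]$. Apply Theorem~\ref{thm:general}(i) to the identity of $X$.
\end{proof}

\section{Minimal compactifications}\label{sec:minimal}

We prove Proposition~\ref{prop:min} by comparing $X$ with a fixed compactified Jacobian $\Jb=\Jb(\phi)$, where $\phi$ is small and nondegenerate. We use the following standard facts \cite{KP,CKV}. The stack $\Jb$ is smooth, and is proper and representable over $\cms$. It contains $G$ and is equivariant. The locus of line bundles has complement of codimension two, and equals $G$ over $\sM^{\irr}$. The pullback $D'$ of $\Delta$ is a reduced normal crossings divisor: the smoothing parameter of a node pulls back to one local coordinate where the sheaf is free at that node, and to a product of two where it is not. The relative canonical bundle of $\Jb$ is the pullback of $\det\mathbb E$, where $\mathbb E$ is the Hodge bundle.

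Throughout this section $\pi$ is representable. We pull everything back to an \'etale chart $B\to\cms$ without changing notation. Thus $X$ is a smooth algebraic space, and in the analytic topology it is a complex manifold.

\subsection{The canonical form}

After shrinking $B$, choose an equation $\theta$ for $\Delta$ and a generator of $\det\mathbb E\otimes\omega_B(\Delta)$. The latter defines a nowhere vanishing form $\Omega$ of top degree on $J$. It generates $\omega_{\Jb}(D')$, and $\theta\Omega$ generates $\omega_{\Jb}$.

Choose a smooth $Y$ with proper birational morphisms $f:Y\to X$ and $f':Y\to\Jb$ over $B$, both isomorphisms over $J$, such that the boundary of $Y$ has normal crossings.

\begin{lem}\label{lem:crepant}
Every $f$-exceptional divisor is $f'$-exceptional. If $X$ is minimal, then $\Omega$ generates $\omega_X(D)$.
\end{lem}

\begin{proof}
Since $\Jb$ is smooth, $\theta\Omega$ is regular on $Y$ and vanishes exactly along the $f'$-exceptional divisors. It is then regular on $X$ as well. Since $X$ is smooth, its pullback to $Y$ vanishes along every $f$-exceptional divisor. This proves the first assertion.

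Because $D'$ has normal crossings, $\Omega$ has at most simple poles on $Y$. So both
\[
R=\divi_X(\Omega)+D\sim K_X+D\qquad\text{and}\qquad R'=\divi_X(\theta\Omega)\sim K_X
\]
are effective. Also $R\le R'$, since $D\le\divi_X(\theta)$. We have $f^*R'\le\divi_Y(\theta\Omega)$, so $f^*R$ and $f^*R'$ are $f'$-exceptional. By the negativity lemma \cite[Lemma~3.39]{KM}, an effective $f'$-exceptional divisor that is $f'$-nef is zero. If $X$ is minimal, this shows that $R=0$ or $R'=0$. In either case $R=0$.
\end{proof}

The first assertion says that $\Jb\dashrightarrow X$ contracts no divisor. It is therefore an open immersion in codimension one, which proves Proposition~\ref{prop:min}(a). From now on $X$ is minimal.

\subsection{The action of $G$}

That connected groups act regularly on minimal models is a familiar principle; see \cite{Kol} for degenerations of abelian varieties over a one-dimensional base. Here is a direct argument in our situation.

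\begin{proof}[Proof of Proposition~\ref{prop:min}(b)]
A local section of $\operatorname{Lie}G$ gives a vector field $\eta$ on $\Jb$ tangent to $D'$. The contraction $\iota_\eta\Omega$ is a logarithmic form on $\Jb$, hence on $Y$, hence at the generic point of each component of $D$. At such a point, Lemma~\ref{lem:crepant} shows that contraction with $\Omega$ is an isomorphism from logarithmic vector fields to logarithmic forms of degree $\dim X-1$. Thus $\eta$ is regular on $X$ in codimension one, and so everywhere.

These vector fields are vertical and $X$ is proper over $B$, so their flows are complete. They define a holomorphic action of the vector bundle $\operatorname{Lie}G$ on $X$. The exponential map $\operatorname{Lie}G\to G$ is a surjective local biholomorphism. The action factors through it on the dense open set $J$, hence on $X$. The graph of the resulting action of $G$ is the closure of the graph of translation on $J$, so the action is algebraic. By uniqueness, the actions over different charts glue.
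\end{proof}

\subsection{Local coordinates over an irreducible curve}\label{sec:coords}

Let $C$ be irreducible with $k$ nodes. Part (c) of Proposition~\ref{prop:min} is clear for $k=0$, so let $k\geq1$. Replace $B$ by a small polydisc centered at $C$, with coordinates $t_1,\dots,t_k,y_1,\dots,y_{d-k}$, where $t_i$ smooths the $i$-th node. Put $B^\circ=B\smallsetminus\Delta$.

Choose a symplectic basis for the homology of a nearby smooth curve whose first $k$ $A$-cycles are the vanishing cycles. The normalized differentials form a frame of $\mathbb E$ over $B$. The entries of the period matrix $\tau$ are holomorphic on $B$, except that for $i\le k$ the entry $\tau_{ii}$ differs from a holomorphic function by $(\log t_i)/2\pi\sqrt{-1}$; see \cite[Chapter~III]{Fay} and \cite{Nam}. Dividing $\operatorname{Lie}G$ by the $A$-periods gives a surjective homomorphism
\begin{equation}\label{eq:unif}
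(\C^*)^g\times B\to G,
\end{equation}
which is a local biholomorphism. Over $B^\circ$ it is a covering of $J$ with group $\Z^g$. An element $\gamma\in\Z^g$ multiplies the coordinate $x_j$ of $(\C^*)^g$ by a function $\rho_j(\gamma)$, where
\begin{equation}\label{eq:periods}
\rho_j(\gamma)=\begin{cases}t_j^{\gamma_j}\cdot(\text{a unit on }B)&j\le k,\\ \text{a unit on }B&j>k.\end{cases}
\end{equation}

We claim that this covering extends to a covering $\widetilde X\to X$, on which all the $x_j$ are meromorphic and those with $j>k$ are units. Near any point of $G$, a local section of \eqref{eq:unif} trivializes the covering, so the corresponding claim over $G$ follows from \eqref{eq:periods}. It then holds over $\Jb$, since $\Jb\smallsetminus G$ has codimension two in a manifold. Finally we pull back to $Y$ and descend to $X$. This is possible because a proper modification of complex manifolds induces an isomorphism of fundamental groups.

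We continue to write $D$ for the boundary of $\widetilde X$. Its complement is $(\C^*)^g\times B^\circ$. Up to a unit on $B$,
\[
\Omega=\bigwedge_i\dlog t_i\wedge\bigwedge_j\dlog x_j\wedge\bigwedge_j dy_j.
\]
Let $z\in\widetilde X$, and let $u_1,\dots,u_r$ be the irreducible factors of an equation for $D$ at $z$. The functions $t_i$ and $x_j$ are invertible away from $D$. So, in multiplicative vector notation,
\begin{equation}\label{eq:monomial}
(t,x)=h\cdot u_1^{v_1}\cdots u_r^{v_r},\qquad v_i=(v_i',v_i'')\in\Z^k\oplus\Z^g,
\end{equation}
where $h$ is a vector of units. The last $g-k$ entries of each $v_i''$ are zero. Put
\[
\Xi(z)=\{v_1,\dots,v_r\}.
\]

\begin{lem}\label{lem:local}
The divisor $D$ has normal crossings at $z$, and the forms $\dlog t_i$, $\dlog x_j$, $dy_j$ are a frame of $\Omega^1_{\widetilde X}(\log D)$ there. The vectors $v_1,\dots,v_r$ are linearly independent modulo $2$.
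\end{lem}

\begin{proof}
By Lemma~\ref{lem:crepant}, the form $u_1\cdots u_r\Omega$ does not vanish at $z$. Expand $\Omega$ using \eqref{eq:monomial}. If the $v_i$ were linearly dependent over $\C$, the terms containing all of $\dlog u_1,\dots,\dlog u_r$ would cancel, and $u_1\cdots u_r\Omega$ would vanish at $z$. So we may complete the $v_i$ to a basis of $\C^{k+g}$.

Write $\log(h/h(z))$ in this basis as $(h_1,\dots,h_r,s_1,\dots,s_{k+g-r})$. Replacing $u_i$ by $u_i\exp(h_i)$, we may assume that all $h_i$ are zero. Then $\dlog t$ and $\dlog x$ are related to $\dlog u$ and $ds$ by a constant invertible matrix. In particular $u_1\cdots u_r\Omega$ is a unit times $du\wedge ds\wedge dy$, so $(u,s,y)$ are local coordinates. This proves the first assertion.

Suppose that $\sum\epsilon_iv_i\equiv0\pmod 2$ with $\epsilon_i\in\{0,1\}$. Since $h$ depends only on $s$, the local involution $u_i\mapsto(-1)^{\epsilon_i}u_i$ fixes $t$, $x$ and $y$. These functions separate the points of $\widetilde X\smallsetminus D$, so all $\epsilon_i$ are zero.
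\end{proof}

\begin{rem}
The last step uses that $X$ is a manifold over $B$. On an orbifold chart, the involution could belong to the local group.
\end{rem}

\subsection{Monodromy along the zero section}

Let $\widetilde Z\subset\widetilde X$ be the closure of $\{1\}\times B^\circ$. A resolution of $Z$ is a proper modification of the polydisc $B$, so it is simply connected. It therefore lifts to $\widetilde X$, and one lift has image $\widetilde Z$. It follows that $\widetilde Z$ is proper over $B$ and maps onto $Z$.

\begin{lem}\label{lem:parity}
At every point $z\in\widetilde Z$ over $C$, the functions $x_j$ are holomorphic and take the value $1$.
\end{lem}

\begin{proof}
For $\ell\in\Z_{>0}^k$, an \emph{arc of type $\ell$} is a holomorphic germ $\alpha:(\C,0)\to B$ along which $t_i$ vanishes to order $\ell_i$. By properness it lifts to $\widetilde Z$; let $z(\alpha)$ be the value of the lift at $0$. Every point of $\widetilde Z$ over $C$ is of this form, since it is the limit of an arc in $\widetilde Z\smallsetminus D$.

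\textbf{The set $\Xi(z(\alpha))$ depends only on $\ell$.}
By Lemma~\ref{lem:local}, the vector fields $t_i\partial/\partial t_i$ and $\partial/\partial y_j$, taken with $x$ fixed, are holomorphic on $\widetilde X$ and tangent to $D$. For $c\in\C^d$ let $\Phi_c$ be the time one flow of their linear combination with coefficients $c$. These flows preserve $\widetilde Z$. Since $\widetilde Z$ is proper over $B$, the trajectory of a point of $\widetilde Z$ exists for as long as the corresponding trajectory in $B$ does. They fix $x$ and multiply the $t_i$ by constants, so they preserve $\Xi$.

If $\alpha$ and $\alpha'$ both have type $\ell$, then
\[
c(\zeta)=\Bigl(\log\frac{t(\alpha'(\zeta))}{t(\alpha(\zeta))},\ y(\alpha'(\zeta))-y(\alpha(\zeta))\Bigr)
\]
has a holomorphic branch near $\zeta=0$. For small $\zeta$ the trajectory from $\alpha(\zeta)$ to $\alpha'(\zeta)$ stays in $B$. For $\zeta\ne0$, the map $\Phi_{c(\zeta)}$ takes the lift of the first point to the lift of the second. Letting $\zeta\to0$ gives $\Phi_{c(0)}(z(\alpha))=z(\alpha')$. We may thus write $\Xi_\ell=\Xi(z(\alpha))$.

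\textbf{The set $\Xi_\ell$ is invariant under $(v',v'')\mapsto(v',-v'')$.}
We first describe $\Xi_\ell$ without coordinates. Follow the zero section along $\alpha$ to its limit in $X$, and take a base point on this arc near the limit, lying over a smooth curve $C'$. The zero section gives a splitting
\[
\pi_1(J|_{B^\circ})=\pi_1(B^\circ)\ltimes H_1(C',\Z).
\]
By \eqref{eq:monomial}, the vectors $v_i$ are the classes of small loops around the local branches of $D$ at the limit point. Here $v_i'$ is written in the basis of positive loops around the branches of $\Delta$, and $v_i''$ as a combination of the vanishing cycles.

So the only choices entering into $\Xi_\ell$ are a numbering of the nodes and orientations of the vanishing cycles. A point of $\sM_{g-k,T+2k}$ above $C$ supplies both: orient the $i$-th vanishing cycle as a positive loop around $q_i$. In the previous step the arcs were allowed to be centered at any point of $B\cap\{t=0\}$. Thus $\Xi_\ell$ is a locally constant function on $\sM_{g-k,T+2k}$, and it is constant because this space is connected. Exchanging $q_i$ with $q_i'$ for every $i$ leaves $C$ and the numbering of its nodes unchanged, and reverses every vanishing cycle. This proves the invariance.

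The vectors $(v',v'')$ and $(v',-v'')$ are congruent modulo $2$. By Lemma~\ref{lem:local}, they can both belong to $\Xi(z)$ only if they are equal. Hence all $v_i''$ are zero, and the $x_j$ are units at $z$. They equal $1$ on a dense subset of $\widetilde Z$, and so at $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:min}(c)]
The complete vector fields $x_j\partial/\partial x_j$ on $X$ lift to $\widetilde X$, where they generate an action of $(\C^*)^g$ covering the action of $G$. Suppose that $N\cdot Z_C$ meets $Z_C$, and lift $N$ to $c\in(\C^*)^g$ by \eqref{eq:unif}. Then $c\cdot z=\gamma\cdot z'$ for some points $z,z'\in\widetilde Z$ over $C$ and some $\gamma\in\Z^g$.

By Lemma~\ref{lem:parity}, the function $x_j$ is a unit at $c\cdot z$, with value $c_j$. So $\gamma^*x_j=\rho_j(\gamma)x_j$ is a unit at $z'$ with value $c_j$. As $x_j(z')=1$, the same is true of $\rho_j(\gamma)$. All the $t_j$ vanish at $z'$, so \eqref{eq:periods} forces $\gamma_1=\dots=\gamma_k=0$. Then $\rho(\gamma)$ is a holomorphic section of $(\C^*)^g\times B$ whose value over $C$ is $c$. Its image in $G$ is the identity over $B^\circ$, hence over $B$. Therefore $N$ is trivial.
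\end{proof}

\section{Genus 1: two examples}\label{sec:examples}

\subsection{A blowup}

Take $g=1$, $T=3$ and $a_1+a_2+a_3=0$. Let $\Delta'\cong\cms_{1,2}$ be the boundary divisor whose general curve has $p_1$ and $p_2$ on a rational tail and $p_3$ on the elliptic component. Let $\beta:X\to\Jb$ be the blowup along $e(\Delta')$, with exceptional divisor $E$. This is a representable nonsingular compactification.

At a general point of $\Delta'$, the section $\sigma_a$ extends with value $\sO(a_3(p_3-q))$ on the elliptic component, where $q$ is the node. So its closure in $\Jb$ has multiplicity $\epsilon(a)=1$ along $e(\Delta')$ if $a_3=0$, and $\epsilon(a)=0$ otherwise. The class $[\Sigma_a]$ on $X$ is the pullback of the corresponding class on $\Jb$, minus $\epsilon(a)E$. Since $\beta_*E=0$ and $\beta_*E^2=-[e(\Delta')]$, we get
\[
Q^X_{1,3}(a)=P_{1,3}(a)-\epsilon(a)[\Delta'].
\]
This is not a polynomial in $a$. Thus nefness cannot be dropped from Theorem~\ref{thm:minimal}, and $S_a$ cannot be replaced by $[\Sigma_a]$ in Theorem~\ref{thm:general}.

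\subsection{An orbifold}

Start with the universal curve over $\cms_{1,1}$ and blow up the node of the singular fiber. On an \'etale chart, the strict transform $F$ of that fiber is a smooth rational curve with $F^2=-4$. Contract $F$ to a quotient singularity of type $\frac14(1,1)$, and give this point its orbifold structure $[\C^2/\mu_4]$. Each step is canonical, equivariant and crepant for the reduced boundary. The result is an equivariant nonsingular compactification $X_1$ over $\cms_{1,1}$ on which $K+D$ is trivial on fibers. It is not representable.

Two local sections of $G$ through distinct points of the nodal fiber meet $F$ transversally at distinct points. If $s_1$ and $s_2$ are their classes on the blowup, then their images in $X_1$ have local intersection number
\[
\Bigl(s_1+\frac14F\Bigr)\cdot\Bigl(s_2+\frac14F\Bigr)=\frac14+\frac14-\frac4{16}=\frac14.
\]
Hence $I_{0,0}$ contains the boundary divisor of $G\times G$ with coefficient $\frac14$.

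For any $T$, pull $X_1$ back to $\cms_{1,T}$ and let $X$ be a resolution that is functorial for smooth morphisms. It is equivariant. Over $\sM^{\irr}$ the forgetful map to $\cms_{1,1}$ is smooth, so the resolution changes nothing there and the coefficient is again $\frac14$. The proof of Theorem~\ref{thm:general} gives
\[
Q^X_{1,T}(a)=P_{1,T}(a)+\frac14\delta_{\irr},
\]
where $\delta_{\irr}=12\lambda_1\neq0$ is the class of the divisor of curves with a nonseparating node. So the boundary terms of Theorem~\ref{thm:general} do occur, and the case $T=1$ shows that representability cannot be dropped from Theorem~\ref{thm:minimal}.

\end{document}
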